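# A short proof of uniqueness for the drift-diffusion model of perovskite solar cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glitzky and Liero proved uniqueness of weak solutions for a two-dimensional drift-diffusion system with Fermi–Dirac and Blakemore statistics, discontinuous coefficients and mixed boundary conditions. Their proof rests on higher integrability of gradients, obtained from elliptic and quasilinear parabolic regularity theory. We give a short proof that uses no regularity theory. A truncated test function gives an $L^1$ estimate for the densities, Plancherel's theorem controls the electric field, and Gronwall's lemma concludes. The proof also removes several hypotheses, including the Sobolev regularity of the initial data and the constancy of the densities of states.

## 1. Introduction

### Previous results

We study the system

$$
\begin{aligned}
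-\nabla\cdot(\varepsilon\nabla\psi)&=C_{\rm dop}+\sum_i z_iu_i,\qquad u_i=N_ie_i(v_i),\\
\partial_tu_i-\nabla\cdot\big(\mu_iu_i\nabla(v_i+z_i\psi)\big)&=
\begin{cases}G-R&\text{for electrons and holes},\\ 0&\text{for ionic vacancies},\end{cases}
\end{aligned}
$$

in a planar domain, with the vacancies confined to a subdomain. Abdel, Glitzky and Liero [1] proved the existence of bounded weak solutions. Glitzky and Liero [7, Theorem 4.1] proved their uniqueness under additional assumptions. To my knowledge, theirs is the only previous proof of that theorem. It has four stages:

1. Gröger's $W^{1,q}$ theorem [8] gives $\nabla\psi\in L^q$ for some $q>2$.
2. The quasilinear theory of Meinlschmidt and Rehberg [12], built on parabolic Hölder estimates and maximal regularity, gives regular solutions of truncated continuity equations with partly frozen arguments.
3. A scalar uniqueness argument identifies these solutions with the given densities. Hence $u_i\in L^s(0,T;W^{1,q})$ for all finite $s$.
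4. An $L^2$ estimate and the Gagliardo–Nirenberg inequality give uniqueness for the system.

Related uniqueness results need more structure or more regularity. Gajewski and Gröger [5] treat Fermi–Dirac statistics under extra smoothness assumptions on the solution. Gajewski and Skrypnik [6] treat one parabolic equation coupled to an elliptic one, assuming that $e''/e'$ is nonincreasing. Jüngel and Vetter [10] prove weak–strong uniqueness for power-law diffusion. Jüngel and Nguyễn [9] recently proved uniqueness for three species with linear diffusion and constant coefficients, again using Gröger's theorem.

### What is new

We prove the uniqueness theorem of [7] directly from the definition of a weak solution. Stages 1–3 disappear, and no estimate from [1] or [7] is used. The following hypotheses of [7] are no longer needed:

- $W^{1,\lambda}$ regularity ($\lambda>2$) of the initial densities and their compatibility with the Dirichlet data;
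- constancy of the $N_i$;
- Gröger regularity of the Dirichlet–Neumann partition;
- regularity of the boundary of the vacancy domain.

The idea is to measure the difference $w$ of two densities in $L^1$. The troublesome part of the flux difference has size $g|w|$, where $g$ is a sum of gradients known only to lie in $L^2$. A test function truncated at height $\delta$ sees this term only where $|w|<\delta$, and there it is harmless. Optimizing $\delta$ bounds $w$ in $L^1$ by the space-time $L^2$ norm of the difference of the electric fields. In two dimensions, the Poisson equation bounds that difference by the $L^1$ norm of the charge difference with only a logarithmic loss, which Gronwall's lemma tolerates.

The individual devices are classical. Truncated test functions give $L^1$ uniqueness for scalar quasilinear equations in Artola [2] and Chipot–Rodrigues [4]. Optimizing a regularization parameter in an $L^1$ estimate is in the spirit of Kuznetsov [11]. The frequency splitting is that of Brezis–Gallouet [3], and the last step is Yudovich's argument [13]. The contribution here is their combination for the coupled system.

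## 2. Setting and theorem

Let $I=\{n,p\}\cup I_0$ be a finite set of species with charges $z_i$, where $z_n=-1$ and $z_p=1$. Put $\Omega_n=\Omega_p=\Omega$ and $\Omega_i=\Omega_0$ for $i\in I_0$. We assume the following.

- **(H1)** $\Omega\subset\mathbb R^2$ is a bounded Lipschitz domain, $\Gamma_D\subset\partial\Omega$ has positive boundary measure, and $\Omega_0\subset\Omega$ is open.
- **(H2)** $\varepsilon$, $\mu_i$ and $N_i$ are measurable functions of $x$, bounded above and below by positive constants.
- **(H3)** $e_i\in C^2(\mathbb R)$, $e_i>0$ and $e_i'>0$.
- **(H4)** $G$ is bounded and measurable, and
$$R=r_0(x,u_n,u_p)\,u_nu_p\,(1-\mathrm e^{-v_n-v_p}).$$
Here $r_0$ is bounded, measurable in $x$, and locally Lipschitz in $(u_n,u_p)$ uniformly in $x$.

Define

$$V_D=\{\eta\in H^1(\Omega):\eta|_{\Gamma_D}=0\},\qquad V=V_D\times\prod_{i\in I}X_i,$$

where $X_n=X_p=V_D$ and $X_i=H^1(\Omega_0)$ for $i\in I_0$. Fix Dirichlet data $v^D\in H^1(\Omega)\times\prod_iH^1(\Omega_i)$ and an initial value $u^0\in V^*$.

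**Definition.** A *weak solution on $(0,T)$* is a pair $u=(u_0,(u_i)_{i\in I})$, $v=(\psi,(v_i)_{i\in I})$ with

$$u\in H^1(0,T;V^*),\quad u(0)=u^0,\quad v-v^D\in L^2(0,T;V),\quad v_i\in L^\infty((0,T)\times\Omega_i),\tag{1}$$

such that, for a.e. $t$ and all $\eta=(\eta_0,(\eta_i)_{i\in I})\in V$,

$$u_i=N_ie_i(v_i),\qquad \langle u_0,\eta_0\rangle=\int_\Omega\varepsilon\nabla\psi\cdot\nabla\eta_0,\tag{2}$$

$$\langle u',\eta\rangle+\sum_{i\in I}\int_{\Omega_i}J_i\cdot\nabla(\eta_i+z_i\eta_0)+\int_\Omega(R-G)(\eta_n+\eta_p)=0,\tag{3}$$

where $J_i=\mu_iu_i\nabla(v_i+z_i\psi)$.

As in [7], $u_0$ is the total charge, and the doping $C_{\rm dop}$ enters through its initial value.

**Theorem.** *Under (H1)–(H4), for every $T>0$ there is at most one weak solution on $(0,T)$.*

**This contains [7, Theorems 4.1 and 4.2].** Equations (2) and (3) are the equations $u=E(v)$ and $u'+A(v,v)=0$ of Problem (P) in [7], with $\psi=v_0$ and $e_i=\mathcal F_i(\cdot+\zeta_i)$. Every solution of (P) satisfies (1) on each finite interval. In particular, boundedness of the $v_i$ is part of the definition of (P), through the condition $v-v^D\in L^\infty_{\rm loc}(\mathbb R_+,Z)$.

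Hypotheses (H1)–(H4) are contained in the setting (A1)–(A5) of [7]. We have made two conventions of that paper explicit:

- The condition $e_i'>0$ holds for vacancies too. The paper inverts $e_i$ and uses that $(e_i^{-1})'$ is positive and locally bounded [7, §§3.2, 4.2].
- The local Lipschitz constant of $r_0$ is independent of $x$, as used in [7, §4.3].

**Standard facts used.** Besides Plancherel's theorem and Gronwall's lemma, we need only the following facts about $H^1$.

- Composition with a piecewise $C^1$ Lipschitz function obeys the chain rule in $H^1$ and commutes with the trace on $\partial\Omega$.
- By the extension theorem and Poincaré's inequality, every $\phi\in V_D$ has an extension $\Phi\in H^1(\mathbb R^2)$ with

$$\|\Phi\|_{H^1(\mathbb R^2)}\le C\|\nabla\phi\|_{L^2(\Omega)}.\tag{4}$$

Below, $\|\cdot\|_p$ denotes the spatial $L^p$ norm on the relevant domain.

## 3. Two linear estimates

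For the first lemma, fix $i\in I$ and write $(\omega,X,N)=(\Omega_i,X_i,N_i)$.

**Lemma 1.** *Let $w\in L^2(0,T;X)$ satisfy $Nw\in H^1(0,T;X^*)$, $(Nw)(0)=0$ and, for a.e. $t$,*

$$\langle (Nw)',\eta\rangle+\int_\omega(a\nabla w+F)\cdot\nabla\eta+\int_\omega f\eta=0\qquad(\eta\in X).\tag{5}$$

*Suppose that $a$ is bounded and measurable with $a\ge\alpha>0$, that $F,f,g,h$ are square integrable on $(0,T)\times\omega$, and that*

$$|F|\le g|w|+h.$$

*Then, with $C$ depending only on $\omega,N,\alpha,T$ and $\int_0^T\|g\|_2^2\,ds$,*

$$\|w(t)\|_1^2\le C\int_0^t\big(\|h\|_2^2+\|f\|_1^2\big)\,ds\qquad\text{for a.e. }t.$$

*Proof.* For $\delta>0$ set

$$S_\delta(r)=\max\{-1,\min\{r/\delta,1\}\},\qquad H_\delta(r)=\int_0^rS_\delta(\sigma)\,d\sigma\ \ge\ |r|-\delta .$$

The usual chain rule in time, whose proof is recalled in the appendix, gives for a.e. $t$ and all $\delta>0$

$$\int_\omega NH_\delta(w(t))=\int_0^t\langle(Nw)',S_\delta(w)\rangle\,ds.\tag{6}$$

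We test (5) with $S_\delta(w)\in X$, whose gradient is $\delta^{-1}\mathbf 1_{\{|w|<\delta\}}\nabla w$. By Young's inequality,

$$-(a\nabla w+F)\cdot\nabla S_\delta(w)\le\mathbf 1_{\{|w|<\delta\}}\frac{|F|^2}{4\alpha\delta}\le\frac{\delta g^2}{2\alpha}+\frac{h^2}{2\alpha\delta}.$$

Also $\left|\int_\omega fS_\delta(w)\right|\le\|f\|_1\le\delta+\|f\|_1^2/\delta$. Inserting these bounds in (6) gives

$$\int_\omega N|w(t)|\le\delta\left(\|N\|_1+T+\int_0^T\frac{\|g\|_2^2}{2\alpha}\,ds\right)+\frac1\delta\int_0^t\left(\frac{\|h\|_2^2}{2\alpha}+\|f\|_1^2\right)ds.$$

For fixed $t$, minimize over $\delta$ using $\inf_{\delta>0}(A\delta+B/\delta)=2\sqrt{AB}$. Since $N$ is bounded below, the claim follows. ∎

**Lemma 2.** *Let $q\in L^2(\Omega)$ and $\phi\in V_D$ satisfy $\int_\Omega\varepsilon\nabla\phi\cdot\nabla\eta=\int_\Omega q\eta$ for all $\eta\in V_D$. Then, with $C$ depending only on $\Omega,\Gamma_D$ and $\varepsilon$,*

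$$\|\nabla\phi\|_2^2\le C\big(k\|q\|_1^2+\mathrm e^{-k}\|q\|_2^2\big)\qquad\text{for every }k\ge1.$$

*Proof.* Extend $q$ by zero to $\mathbb R^2$ and let $\tilde q$ be its unitary Fourier transform. Then $|\tilde q|\le\|q\|_1$ and $\|\tilde q\|_2=\|q\|_2$. In the plane,

$$\int_{\{1+|\xi|^2\le \mathrm e^k\}}\frac{d\xi}{1+|\xi|^2}=\pi k.$$

Splitting into this disc and its complement, we get

$$\Lambda^2:=\int_{\mathbb R^2}\frac{|\tilde q(\xi)|^2}{1+|\xi|^2}\,d\xi\le\pi k\|q\|_1^2+\mathrm e^{-k}\|q\|_2^2.$$

Take $\eta=\phi$ and let $\Phi$ be the extension in (4). By Plancherel and Cauchy–Schwarz,

$$\int_\Omega\varepsilon|\nabla\phi|^2=\int_{\mathbb R^2}q\Phi\le\Lambda\|\Phi\|_{H^1(\mathbb R^2)}\le C\Lambda\|\nabla\phi\|_2.$$

Hence $\|\nabla\phi\|_2\le C\Lambda$. ∎

## 4. Proof of the theorem

Let $(u,v)$ and $(\hat u,\hat v)$ be weak solutions with the same data. Set

$$w_i=e_i(v_i)-e_i(\hat v_i),\qquad \phi=\psi-\hat\psi,$$

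$$m(t)=\sum_{i\in I}\|w_i(t)\|_1,\qquad Y(t)=\int_0^t\big(\|\nabla\phi\|_2^2+m^2\big)\,ds.$$

By (1) and (2), $\phi\in L^2(0,T;V_D)$, and each $w_i$ is bounded and lies in $L^2(0,T;X_i)$. Moreover, $N_iw_i=u_i-\hat u_i$ belongs to $H^1(0,T;X_i^*)$ and vanishes at $t=0$.

We show that $Y\equiv0$. Constants may depend on the data, on $T$ and on the two solutions, but not on $t$ or $k$.

**Step 1: the continuity equations.** By (1), all $v_i$ and $\hat v_i$ take values in one compact interval. On that interval, (H3) shows that $e_i'$ and $\theta_i:=e_i/e_i'$ are bounded below by a positive constant and that $\theta_i$ is Lipschitz. Together with (H4), this gives

$$|v_i-\hat v_i|+|\theta_i(v_i)-\theta_i(\hat v_i)|\le C|w_i|,\qquad |R-\hat R|\le C(|w_n|+|w_p|).\tag{7}$$

The flux can be written as $J_i=\mu_iN_i\big[\theta_i(v_i)\nabla (e_i(v_i))+z_ie_i(v_i)\nabla\psi\big]$. Therefore $J_i-\hat J_i=a_i\nabla w_i+F_i$, where $a_i=\mu_iN_i\theta_i(v_i)$ and

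$$F_i=\mu_iN_i\Big[\big(\theta_i(v_i)-\theta_i(\hat v_i)\big)e_i'(\hat v_i)\nabla\hat v_i+z_iw_i\nabla\psi+z_ie_i(\hat v_i)\nabla\phi\Big].$$

The coefficient $a_i$ is bounded above and below by positive constants, and (7) gives

$$|F_i|\le C\big(|\nabla\hat v_i|+|\nabla\psi|\big)|w_i|+C|\nabla\phi|.$$

Subtract the two equations (3) and use test vectors whose only nonzero component is $\eta_i$. This gives (5) for $w_i$, with $f=R-\hat R$ if $i\in\{n,p\}$ and $f=0$ otherwise. In both cases $\|f\|_1\le Cm$.

Lemma 1 applies with $g=C(|\nabla\hat v_i|+|\nabla\psi|)$ and $h=C|\nabla\phi|$, which are square integrable by (1). Summing over $i$ yields

$$m(t)^2\le C\,Y(t)\qquad\text{for a.e. }t.\tag{8}$$

**Step 2: the Poisson equation.** Given $\eta_0\in V_D$, take $\eta_i=-z_i\eta_0|_{\Omega_i}$ in (3). Then $\eta_i+z_i\eta_0=0$ on $\Omega_i$ and $\eta_n+\eta_p=0$, so all the integrals vanish. Hence

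$$\langle u(t),\eta\rangle=\langle u^0,\eta\rangle=\langle\hat u(t),\eta\rangle\qquad\text{for all }t.$$

By (2), this says that for a.e. $t$ and all $\eta_0\in V_D$,

$$\int_\Omega\varepsilon\nabla\phi\cdot\nabla\eta_0=\int_\Omega q\eta_0,\qquad q=\sum_{i\in I}z_iN_iw_i,$$

where each summand is extended by zero outside $\Omega_i$. We have $\|q\|_1\le Cm$ and, since the $w_i$ are bounded, $\|q\|_2\le C$. Lemma 2 gives

$$\|\nabla\phi(t)\|_2^2\le C\big(k\,m(t)^2+\mathrm e^{-k}\big)\qquad\text{for a.e. }t\text{ and all }k\ge1.\tag{9}$$

**Step 3: Gronwall's lemma.** The function $Y$ is absolutely continuous. By (8) and (9), there is a constant $K>0$, independent of $k\ge1$, such that

$$Y'\le K\big(kY+\mathrm e^{-k}\big)\qquad\text{a.e. in }(0,T).$$

Suppose that $Y(t_0)=0$. For $t_0\le t\le\min\{T,\,t_0+1/(2K)\}$, Gronwall's lemma gives

$$0\le Y(t)\le\frac{\mathrm e^{-k}}{k}\big(\mathrm e^{Kk(t-t_0)}-1\big)\le\mathrm e^{-k/2}.$$

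Letting $k\to\infty$ shows that $Y$ vanishes on this interval. Starting from $Y(0)=0$, finitely many such steps cover $[0,T]$.

Thus $w_i=0$ for all $i$ and $\nabla\phi=0$. By (7) and (4), $v_i=\hat v_i$ and $\psi=\hat\psi$. Then (2) gives $u=\hat u$. ∎

## 5. Remarks

1. The existence theorem of [1], restated as [7, Theorem 3.2], provides a weak solution on every finite interval under assumptions (A1)–(A4) of [7]. By our theorem, this solution is unique as soon as $\mathcal F_n,\mathcal F_p\in C^2$ and $r_0$ is locally Lipschitz as in (H4). The rest of (A5) can be deleted.

2. We neither use nor reprove the higher regularity statement [7, Theorem 4.4]. It can fail under our hypotheses. If $N_i$ jumps across an interface, then $u_i(t)\notin H^1(\Omega_i)$, because otherwise $N_i=u_i/e_i(v_i)$ would belong to $H^1(\Omega_i)$.

3. The restriction to two dimensions, which [7] also makes, enters only in Lemma 2.

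## Appendix: the chain rule (6)

We include the standard argument for completeness. Extend $w$ by zero to $t<0$. Since $(Nw)(0)=0$, the extension of $Nw$ is still $H^1$ in time with values in $X^*$. The averages

$$w_\tau(t)=\frac1\tau\int_{t-\tau}^tw(s)\,ds$$

belong to $H^1(0,T;X)$ and vanish at $t=0$. So (6) holds for $w_\tau$ by the ordinary chain rule.

Averaging commutes with $\partial_t$ and with multiplication by $N$. Hence, as $\tau\to0$,

$$w_\tau\to w\ \text{ in }L^2(0,T;X),\qquad (Nw_\tau)'\to(Nw)'\ \text{ in }L^2(0,T;X^*).$$

For fixed $\delta$, the functions $S_\delta(w_\tau)$ are bounded in $L^2(0,T;X)$ and converge to $S_\delta(w)$ in $L^2((0,T)\times\omega)$. They therefore converge weakly in $L^2(0,T;X)$, and the right side of (6) passes to the limit for every $t$.

Along a subsequence, $w_\tau(t)\to w(t)$ in $L^2(\omega)$ for all $t$ outside a null set, which does not depend on $\delta$. Since $H_\delta$ is Lipschitz, the left side passes to the limit for these $t$. ∎
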